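# Sharp error bounds for the quantization tree scheme for BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quantization scheme for a Lipschitz BSDE in dimension $d$, with $n$ time steps and $N$ points per step, Pagès and Sagna bounded the error by $C\sqrt n\,N^{-1/d}$ for $Y$ and by $CnN^{-1/d}$ for $Z$. We prove that, when the diffusion is elliptic, the same scheme with suitable optimal grids has error $O(N^{-1/d}+nN^{-2/d})$. For $Z$, the first term carries a factor $\sqrt{\log n}$. The data need only be Lipschitz. The rate for $Y$ is optimal: a matching lower bound holds for every choice of Voronoi grids, already for Brownian motion at time zero. We also find the critical exponent for quadratic optimal grids in every dimension, and show that ellipticity cannot be dropped from the main estimate.

## 1. Setting and results

### The scheme

Let $\Delta=T/n$ and $t_k=k\Delta$. Let $W$ be a $q$-dimensional Brownian motion and $\xi_{k+1}=\Delta^{-1/2}(W_{t_{k+1}}-W_{t_k})$. Consider the Euler scheme
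$$X_0=x_0\in\mathbb R^d,\qquad X_{k+1}=X_k+\Delta b_k(X_k)+\sqrt\Delta\,\sigma_k(X_k)\xi_{k+1}.$$
With $E_k=E[\,\cdot\,|\mathcal F_{t_k}]$, the time-discrete BSDE is $Y_n=h(X_n)$ and
$$U_k=E_kY_{k+1},\quad Z_k=\Delta^{-1/2}E_k[Y_{k+1}\xi_{k+1}],\quad Y_k=U_k+\Delta f_k(X_k,U_k,Z_k).$$

A *quantization* is $\hat X_k=\pi_k(X_k)$, where $\pi_k$ is a Borel map into a finite grid $\Gamma_k$. It is *Voronoi* if $\pi_k$ is a Euclidean nearest-neighbour projection. With $\Pi_k=E[\,\cdot\,|\hat X_k]$, the scheme of Pagès and Sagna [PS] is $\hat Y_n=h(\hat X_n)$ and
$$\hat U_k=\Pi_k\hat Y_{k+1},\quad \hat Z_k=\Delta^{-1/2}\Pi_k[\hat Y_{k+1}\xi_{k+1}],\quad \hat Y_k=\hat U_k+\Delta f_k(\hat X_k,\hat U_k,\hat Z_k).$$
Write $\|\cdot\|_s$ for the $L^s$ norm and $\|\cdot\|=\|\cdot\|_2$, and put
$$\mathsf E_Y=\max_{k\le n}\|Y_k-\hat Y_k\|,\qquad \mathsf E_Z^2=\Delta\sum_{k<n}\|Z_k-\hat Z_k\|^2,\qquad \varepsilon_s=\max_{k\le n}\|X_k-\hat X_k\|_s .$$

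We use two hypotheses. The first holds under the assumptions of [PS, Theorem 3.2].

- **(L)** The functions $b_k,\sigma_k,f_k,h$ are $L$-Lipschitz in each argument, and $|b_k(0)|+|\sigma_k(0)|\le L$.
- **(E)** $\sigma_k\sigma_k^\top\ge\lambda I_d$ for some $\lambda>0$.

The coefficients may be unbounded. Constants $c,C>0$ depend only on $L,T,d,q,x_0$ and, where relevant, on $\lambda$ and the exponents $\alpha,s$ below.

### Previous results

The analysis of quantization trees by Bally and Pagès [BP] gives errors of order $n\varepsilon_2$, for drivers not depending on $z$. Under (L), the main theorem of Pagès and Sagna [PS, Theorem 3.2] gives $\mathsf E_Y^2\le C\sum_k\|X_k-\hat X_k\|^2$ and a bound for $Z$. These amount to
$$\mathsf E_Y\le C\sqrt n\,\varepsilon_2,\qquad \mathsf E_Z\le Cn\,\varepsilon_2. \tag{1}$$
To my knowledge these remain the best bounds for this scheme, and no lower bound on the dependence on $n$ was known.

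The later papers [EP, CGG] treat variants built on recursive quantization. Higher-order estimates exist in other settings. The scheme of [BPP] adds piecewise linear corrections. In [PS2], the weak error of recursive quantization for a plain expectation $Eh(X_k)$ is bounded by a sum of squared quantization errors, assuming that $\nabla h$ is Lipschitz and the transitions are smooth.

### New results

**Theorem 1 (upper bounds).** *Let the quantizations be arbitrary.*

*(a) Under (L), $\ \mathsf E_Y^2+\mathsf E_Z^2\le C\sum_{k=0}^n\|X_k-\hat X_k\|^2$.*

*(b) Under (L) and (E), for every $\alpha\in[\frac12,1]$ and $s>4\alpha$,*
$$\mathsf E_Y\le C\big(\varepsilon_s+(n\varepsilon_s^2)^\alpha\big),\qquad \mathsf E_Z\le C\big(\varepsilon_s\sqrt{\log (n+1)}+(n\varepsilon_s^2)^\alpha\big).$$

Part (a) gains a factor $\sqrt n$ for $Z$ over (1) with no extra hypothesis. Part (b) is the main result.

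An *$L^r$-optimal* quantization is a Voronoi quantization minimizing $\|X_k-\hat X_k\|_r$ among grids of at most $N$ points. Set
$$\delta=nN^{-2/d}.$$
For optimal grids, (1) reads $\mathsf E_Y\le C\sqrt\delta$ and $\mathsf E_Z\le C\sqrt{n\delta}$.

**Corollary 2 (optimal grids).** *Under (L) and (E),*
$$\mathsf E_Y\le C\big(N^{-1/d}+\delta^\alpha\big),\qquad \mathsf E_Z\le C\big(N^{-1/d}\sqrt{\log(n+1)}+\delta^\alpha\big)$$
*in each of the following cases.*

| Quantizations | Dimension | Exponent |
|---|---|---|
| $L^s$-optimal, $s>4$ | any $d$ | $\alpha=1$ |
| $L^2$-optimal | $d\ge3$ | $\alpha=1$ |
| $L^2$-optimal | $d=2$ | any $\alpha\in[\frac12,1)$ |
| $L^2$-optimal | $d=1$ | any $\alpha\in[\frac12,\frac34)$ |

**Theorem 3 (lower bounds).** *Let $T=1$, $q=d$, $X_k=W_{t_k}$ and $n\ge2$. Take Voronoi quantizations on any grids of at most $N$ points. The constants below depend only on $d$.*

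*(a) There are $1$-Lipschitz $f_k,h$ such that*
$$|Y_0-\hat Y_0|\ge c\min(1,\,N^{-1/d}+\delta).$$

*(b) Suppose $\|\hat X_n\|\le\|X_n\|$, as holds for $L^2$-optimal grids. Then $\mathsf E_Z\ge c\min(1,\delta)$ for $f=0$ and one of the coordinate functions $h(x)=x_i$.*

*(c) Suppose $d=1$, the grids are $L^2$-optimal, and $\delta\le c$. Then, for $f=0$ and some $1$-Lipschitz $h$,*
$$\mathsf E_Y\ge\delta^{3/4}e^{-C\sqrt{\log(1/\delta)}}.$$

So, for $\delta\le1$, the best worst-case error for $Y$ that Voronoi grids can achieve is of exact order $N^{-1/d}+nN^{-2/d}$. For $L^2$-optimal grids the critical exponent for $\mathsf E_Y$ is $\min(1,\frac{d+2}4)$. In particular, in dimension one these customary grids are not rate-optimal for $\mathsf E_Y$.

To match the usual time-discretization error $O(n^{-1/2})$, the bounds (1) require $N$ of order $n^d$ for $Y$ and $n^{3d/2}$ for $Z$. By Corollary 2, order $n^{3d/4}$ suffices for both. By Theorem 3(a), no smaller order does.

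**Proposition 4 (ellipticity is needed).** *Let $d=q=T=1$, $x_0=0$, $b=f=0$ and $\sigma_k=(\frac12-t_k)^+$. There is $c>0$ with the following property. For every even $n\ge1/c$, every $0<\epsilon\le c/\sqrt n$ and every $s\in[2,\infty)$, there are Voronoi quantizations with $\varepsilon_s\le2\epsilon$ and a $1$-Lipschitz $h$ such that $\mathsf E_Y\ge c\sqrt n\,\epsilon$.*

I do not claim that the logarithm in the $Z$ bound is necessary. For $L^2$-optimal grids with $d\le2$, I do not determine the endpoint case, nor the exact order of the error at time zero alone.

### The idea

The proof in [PS] applies Pythagoras' theorem conditionally on $\hat X_k$, and pays for the whole projection error $Y_k-\Pi_kY_k$ at each step. We condition on the pair $(X_{k-1},\hat X_k)$. Then only the part of the projection error that can be predicted from $X_{k-1}$ propagates, together with one covariance term. Under (E), knowing $X_{k-1}$ says little about the position of $X_k$ inside a small cell, so both terms are of second order. The remaining part acts as artificial diffusion and produces the lower bounds.

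## 2. A stability estimate

Let $\xi\sim\mathcal N(0,I_q)$ and $\Phi_k(x)=x+\Delta b_k(x)+\sqrt\Delta\sigma_k(x)\xi$. Put $P_k\phi(x)=E\phi(\Phi_k(x))$ and $P_{k,j}=P_k\cdots P_{j-1}$, with $P_{k,k}$ the identity. Write $\langle x\rangle=1+|x|$. We use the standard Euler estimates
$$\|\Phi_k(x)-\Phi_k(x')\|^2\le(1+C\Delta)|x-x'|^2,\qquad P_{k,j}\langle\cdot\rangle^p(x)\le C_p\langle x\rangle^p. \tag{2}$$
Let $\kappa=(1+L\Delta)(1+4L^2\Delta)^{1/2}\le1+C\Delta$. By Cauchy–Schwarz, for $u,w\ge0$,
$$\big((1+L\Delta)u+L\Delta w\big)^2+\tfrac\Delta4w^2\le\kappa^2\big(u^2+\tfrac\Delta2w^2\big). \tag{3}$$

By the Markov property, $Y_k=y_k(X_k)$ and $Z_k=z_k(X_k)$, where $y_n=h$ and
$$z_k=\Delta^{-1/2}E[y_{k+1}(\Phi_k)\xi],\qquad y_k=P_ky_{k+1}+\Delta f_k(\cdot,P_ky_{k+1},z_k).$$
Let $[\,\cdot\,]$ denote the Lipschitz constant. Bessel's inequality for the orthonormal family $1,\xi^1,\dots,\xi^q$ and (2) give
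$$|P_ky_{k+1}(x)-P_ky_{k+1}(x')|^2+\Delta|z_k(x)-z_k(x')|^2\le(1+C\Delta)[y_{k+1}]^2|x-x'|^2 .$$
By (3), $[y_k]\le(1+C\Delta)[y_{k+1}]+L\Delta$. We recover the bound of [PS]:
$$[y_k],\ \ [P_ky_{k+1}],\ \ \sqrt\Delta\,[z_k]\ \le K, \tag{4}$$
with $K$ independent of $k$ and $n$. Also, for Lipschitz $g$,
$$\|g(X_k)-\Pi_kg(X_k)\|\le\|g(X_k)-g(\hat X_k)\|\le[g]\,\|X_k-\hat X_k\|. \tag{5}$$

For $k\ge1$ let $\mathcal G_k=\sigma(X_{k-1},\hat X_k)$. Split $Y_k-\Pi_kY_k$ into the orthogonal parts
$$\bar\rho_k=E[Y_k|\mathcal G_k]-\Pi_kY_k,\qquad \tilde\rho_k=Y_k-E[Y_k|\mathcal G_k].$$
Define
$$\mu_k^2=\|\bar\rho_k\|^2+\|E_{k-1}[\tilde\rho_k\xi_k]\|^2,\qquad \mathsf M^2=\sum_{k=1}^n\mu_k^2,$$
$$\gamma_k=\|X_k-\hat X_k\|+\|U_k-\Pi_kU_k\|+\|Z_k-\Pi_kZ_k\|\qquad(0\le k<n).$$

**Lemma 5.** *Under (L),*
$$\mathsf E_Y\le C\Big(\varepsilon_2+\mathsf M+\Delta\sum_{k<n}\gamma_k\Big),\qquad \mathsf E_Z\le C\Big(\varepsilon_2+\mathsf M+\Big(\Delta\sum_{k<n}\gamma_k^2\Big)^{1/2}\Big).$$

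*Proof.* Put $D_k=Y_k-\hat Y_k$, $e_k=\Pi_kD_k$, and
$$u_k=\Pi_kU_k-\hat U_k=\Pi_kD_{k+1},\qquad w_k=\Pi_kZ_k-\hat Z_k=\Delta^{-1/2}\Pi_k[D_{k+1}\xi_{k+1}].$$
Let $\bar D=E[D_{k+1}|\mathcal G_{k+1}]=e_{k+1}+\bar\rho_{k+1}$. This sum is orthogonal, and $D_{k+1}=\bar D+\tilde\rho_{k+1}$. Since $\hat X_k$ is $\mathcal G_{k+1}$-measurable, $u_k=\Pi_k\bar D$. Bessel's inequality, conditionally on $\hat X_k$, gives
$$\|u_k\|^2+\|\Pi_k[\bar D\xi_{k+1}]\|^2\le\|e_{k+1}\|^2+\|\bar\rho_{k+1}\|^2.$$
Moreover $\frac\Delta2\|w_k\|^2\le\|\Pi_k[\bar D\xi_{k+1}]\|^2+\|E_k[\tilde\rho_{k+1}\xi_{k+1}]\|^2$. Hence
$$\|u_k\|^2+\tfrac\Delta2\|w_k\|^2\le\|e_{k+1}\|^2+\mu_{k+1}^2. \tag{6}$$
Subtracting the two recursions and applying $\Pi_k$ gives
$$\|e_k\|\le(1+L\Delta)\|u_k\|+L\Delta\|w_k\|+L\Delta\gamma_k. \tag{7}$$

Define $S_k\ge0$ by
$$S_k^2=\|e_k\|^2+\frac\Delta4\sum_{j=k}^{n-1}\|w_j\|^2+\sum_{j=1}^k\mu_j^2 .$$
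By (7), the triangle inequality in $\mathbb R^2$, (3) and (6), we have $S_k\le\kappa S_{k+1}+L\Delta\gamma_k$. Since $S_n\le L\varepsilon_2+\mathsf M$ and $\kappa^n\le C$,
$$\max_kS_k\le C\Big(\varepsilon_2+\mathsf M+\Delta\sum_k\gamma_k\Big).$$
To conclude, use $\|D_k\|\le\|e_k\|+K\varepsilon_2$ and $\|Z_k-\hat Z_k\|\le\|w_k\|+\gamma_k$. ∎

**Proof of Theorem 1(a).** By Bessel's inequality, (4) and (5),
$$\mu_k^2\le\|\bar\rho_k\|^2+\|\tilde\rho_k\|^2\le K^2\|X_k-\hat X_k\|^2,\qquad \Delta\gamma_k^2\le C\|X_k-\hat X_k\|^2.$$
Apply Lemma 5. ∎

## 3. The propagated error is of second order

Under (E), the matrix $\sigma_k^+=\sigma_k^\top(\sigma_k\sigma_k^\top)^{-1}$ is a right inverse of $\sigma_k$, with operator norm at most $\lambda^{-1/2}$.

**Lemma 6.** *Under (L) and (E), for $\alpha\in[\frac12,1]$ and $s>4\alpha$,*
$$\mu_{k+1}^2\le C\Delta^{1-2\alpha}\|X_{k+1}-\hat X_{k+1}\|_s^{4\alpha}.$$

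*Proof.* Write $(A,B,\hat B)=(X_k,X_{k+1},\hat X_{k+1})$, $y=y_{k+1}$ and $\pi=\pi_{k+1}$. Drop the index of $\bar\rho,\tilde\rho,\xi$. Given $A=a$, the vector $B$ has a Gaussian density $p(a,\cdot)$, with mean $m(a)=a+\Delta b_k(a)$ and covariance $\Sigma(a)\ge\lambda\Delta I$.

*The term $\bar\rho$.* On an extension of the probability space, let $(A',B')$ be a conditionally independent copy of $(A,B)$ given $\hat B$. Then
$$\bar\rho=E[y(B)-y(B')\,|\,A,\hat B],\qquad \|B-B'\|_s\le2\|B-\hat B\|_s.$$
If $\nu$ is the law of $A$, then the law of $(A,A',B,B')$ is, after discarding null cells,
$$p(a,x)\,p(a',x')\,\frac{\mathbf 1_{\pi(x)=\pi(x')}}{\mathbb P(\hat B=\pi(x))}\ \nu(da)\,\nu(da')\,dx\,dx' .$$
The fraction is symmetric in $(x,x')$. Let $\mathcal H$ be generated by $A$, $A'$ and the *unordered* pair $\{B,B'\}$. It contains $\sigma(A,\hat B)$. Given $\mathcal H$, the two orderings of the pair have odds $e^\Lambda:1$, where
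$$\Lambda=\log\frac{p(A,B)\,p(A',B')}{p(A,B')\,p(A',B)}.$$
Thus $E[y(B)-y(B')|\mathcal H]=(y(B)-y(B'))\tanh(\Lambda/2)$, and
$$\|\bar\rho\|^2\le K^2E\big[|B-B'|^2\tanh^2(\Lambda/2)\big].$$

The vectors $G=\Sigma(A)^{-1/2}(B-m(A))$ and $G'=\Sigma(A')^{-1/2}(B'-m(A'))$ are each standard Gaussian. Put $R=|B-B'|/\sqrt{\lambda\Delta}$. With $v=\Sigma(A)^{-1/2}(B'-B)$, we have $|v|\le R$ and
$$\log p(A,B)-\log p(A,B')=G\cdot v+|v|^2/2 .$$
The same computation applies to $A'$, so $|\Lambda|\le R(|G|+|G'|)+R^2$. Therefore
$$|\tanh(\Lambda/2)|\le\min(1,R)(1+|G|+|G'|)\le R^{2\alpha-1}(1+|G|+|G'|).$$
Since $s>4\alpha$, Hölder's inequality gives
$$\|\bar\rho\|^2\le C\Delta^{1-2\alpha}E\big[|B-B'|^{4\alpha}(1+|G|+|G'|)^2\big]\le C\Delta^{1-2\alpha}\|B-\hat B\|_s^{4\alpha}.$$

*The covariance term.* The variable $\tilde\rho$ is a function of $(A,B)$, and $E[\tilde\rho|A,\hat B]=0$. Also $E[\xi|A,B]=\Delta^{-1/2}\sigma_k^+(A)(B-m(A))$. Hence
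$$E_k[\tilde\rho\,\xi]=\Delta^{-1/2}\sigma_k^+(A)\,E[\tilde\rho\,(B-\hat B)\,|\,A].$$
Let $V=E[|B-\hat B|^2|A]$. Then
$$E[\tilde\rho^2|A]\le E[(y(B)-y(\hat B))^2|A]\le K^2V.$$
So $|E_k[\tilde\rho\xi]|^2$ is at most $K^2V^2/(\lambda\Delta)$ by Cauchy–Schwarz, and at most $K^2V$ by Bessel. It is therefore at most $C\Delta^{1-2\alpha}V^{2\alpha}$. Finally, $EV^{2\alpha}\le E|B-\hat B|^{4\alpha}$ by Jensen. ∎

## 4. Regularity of the control

To bound $\gamma_k$ we must improve on $[z_k]\le K\Delta^{-1/2}$, using only Lipschitz data.

**Lemma 7.** *Under (L) and (E), for $k<n$,*
$$|z_k(x)-z_k(x')|\le C\,\frac{\langle x\rangle^2+\langle x'\rangle^2}{\sqrt{T-t_k}}\,|x-x'|.$$

*Proof.* Mollify $b_k,\sigma_k,f_k,h$. The mollified data converge uniformly, and eventually satisfy (L) and (E) with constants $2L$ and $\lambda/4$. For fixed $n$, the corresponding $y_k,z_k$ converge by backward induction. We may thus assume that the data, and hence the $y_k$, are smooth with bounded derivatives of all positive orders. The constants below do not depend on these extra bounds.

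Let $J=J_k(x)$ be the Jacobian of $\Phi_k$ at $x$. Then
$$|EJ-I|\le C\Delta,\qquad \|J-I\|\le C\sqrt\Delta,\qquad E|Ja|^2\le1+C\Delta\quad(|a|=1).$$

*Step 1: smoothing.* For $\psi\in C_b^1$ and $|a|=1$, we have $\partial_aP_k\psi=E[\nabla\psi(\Phi_k)\cdot Ja]$. This gives
$$|\nabla P_k\psi|^2\le(1+C\Delta)P_k|\nabla\psi|^2. \tag{8}$$
The vector $\Theta=\Delta^{-1/2}\sigma_k^+(x)Ja$ is affine in $\xi$, with coefficients bounded by $C\Delta^{-1/2}$. Gaussian integration by parts gives
$$\partial_aP_k\psi=E\big[\nabla_\xi(\psi(\Phi_k))\cdot\Theta\big]=E\big[(\psi(\Phi_k)-P_k\psi)(\Theta\cdot\xi-\operatorname{div}_\xi\Theta)\big].$$
Consequently
$$\Delta|\nabla P_k\psi|^2\le C\big(P_k(\psi^2)-(P_k\psi)^2\big). \tag{9}$$

We now use a discrete form of the semigroup proof of the reverse Poincaré inequality (see [BGL]). Let $\phi\in C^1_b$ and $\psi_i=P_{i,j}\phi$. For $k\le i<j$, (8) and (9) give
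$$\Delta|\nabla\psi_k|^2\le C\Delta P_{k,i}|\nabla\psi_i|^2\le C\big(P_{k,i+1}(\psi_{i+1}^2)-P_{k,i}(\psi_i^2)\big).$$
Summing over $i$ yields
$$|\nabla P_{k,j}\phi|^2\le C(t_j-t_k)^{-1}P_{k,j}|\phi|^2 . \tag{10}$$
This extends componentwise to vector-valued $\phi$.

Introduce the seminorm $|\phi|_{k,x}=\Delta^{-1/2}\|\phi(\Phi_k(x))-P_k\phi(x)\|$. For $j>k$,
$$|P_{k+1,j}\phi|_{k,x}\le C\langle x\rangle\,(t_j-t_k)^{-1/2}\big(P_{k,j}|\phi|^2(x)\big)^{1/2}. \tag{11}$$
For $j=k+1$ this is immediate. For $j>k+1$, the Gaussian Poincaré inequality gives $|\psi|_{k,x}^2\le C\langle x\rangle^2P_k|\nabla\psi|^2(x)$. Combine this with (10) and $t_j-t_{k+1}\ge(t_j-t_k)/2$.

*Step 2: the equation for the gradient.* Let $v_k=\nabla y_k$ and $H_k(x)=|v_{k+1}|_{k,x}$. By (4), $|v_k|\le K$ and $H_k\le K\Delta^{-1/2}$. Write $v=v_{k+1}(\Phi_k(x))$. Then
$$\nabla P_ky_{k+1}=P_kv_{k+1}+E[(J-I)^\top(v-Ev)]+(EJ-I)^\top Ev,$$
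$$\nabla z_k=\Delta^{-1/2}E[\xi\otimes(v-Ev)]+\Delta^{-1/2}E[\xi\otimes(J-I)^\top v].$$
It follows that
$$|\nabla P_ky_{k+1}-P_kv_{k+1}|\le C\Delta(1+H_k),\qquad|\nabla z_k|\le C(1+H_k). \tag{12}$$
Differentiating the recursion for $y_k$ now gives $v_k=P_kv_{k+1}+\Delta F_k$, with $F_k\in C_b^1$ and $|F_k|\le C(1+H_k)$. So, for $k<m\le n$,
$$v_{k+1}=P_{k+1,m}v_m+\Delta\sum_{j=k+1}^{m-1}P_{k+1,j}F_j. \tag{13}$$

*Step 3: absorption.* The quantity
$$M=\max_{k<n}\sup_x\sqrt{T-t_k}\,\langle x\rangle^{-2}(1+H_k(x))$$
is finite. Fix $k$, $x$ and $\vartheta\in(0,\frac12]$, and put $\tau=\vartheta(T-t_k)\langle x\rangle^{-2}$.

If $\tau<\Delta$, then $H_k(x)\le K\tau^{-1/2}$. Otherwise choose $m$ with $\tau/2\le t_m-t_k\le\tau$. For $k<j<m$ we have $T-t_j\ge(T-t_k)/2$, so by (2),
$$\big(P_{k,j}|F_j|^2(x)\big)^{1/2}\le CM\langle x\rangle^2(T-t_k)^{-1/2}.$$
Apply (11) to each term of (13). In both cases we obtain
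$$H_k(x)\le C\langle x\rangle\Big(\tau^{-1/2}+\tau^{1/2}\frac{M\langle x\rangle^2}{\sqrt{T-t_k}}\Big)\le C\big(\vartheta^{-1/2}+\vartheta^{1/2}M\big)\frac{\langle x\rangle^2}{\sqrt{T-t_k}} .$$
Thus $M\le\sqrt T+C\vartheta^{-1/2}+C\vartheta^{1/2}M$, with $C$ independent of $\vartheta$. A small fixed $\vartheta$ gives $M\le C$, and (12) completes the proof. ∎

**Proof of Theorem 1(b).** Let $X_k'$ be a conditionally independent copy of $X_k$ given $\hat X_k$. Since $s>2$, Lemma 7, Hölder's inequality and (2) give
$$\|Z_k-\Pi_kZ_k\|\le\|z_k(X_k)-z_k(X_k')\|\le C\varepsilon_s(T-t_k)^{-1/2}.$$
By (4) and (5), the same bound holds for $\gamma_k$. Hence
$$\Delta\sum_k\gamma_k\le C\varepsilon_s,\qquad\Delta\sum_k\gamma_k^2\le C\varepsilon_s^2\log(n+1).$$
Lemma 6 gives $\mathsf M\le C(n\varepsilon_s^2)^\alpha$. Apply Lemma 5. ∎

## 5. Optimal grids

That $L^2$-optimal grids keep the rate $N^{-1/d}$ in $L^s$ for $s<d+2$ is the distortion mismatch property of [GLP] and [PS, Theorem 4.3]. Those statements are asymptotic, and the version in [EP] contains a constant depending on the law. We need uniformity over the laws of all the $X_k$. We obtain it by the point deletion and insertion method of those papers.

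**Lemma 8.** *Let $X$ have a density and all moments, and let $2\le s<d+2$. Any $L^2$-optimal quantization with $N$ points satisfies $\|X-\hat X\|_s\le CN^{-1/d}$. Here $C$ depends only on $d$, $s$ and an upper bound for $E\langle X\rangle^p$, where $p=2ds/(d+2-s)\ge4$.*

*Proof.* Let $\mathsf d_N$ be the minimal squared $L^2$ error with $N$ points. An optimal grid has full size and is stationary, meaning $E[X|\hat X]=\hat X$; see [GL].

*Deletion.* Take an optimal grid of $N+1$ points. For a point $a$ of this grid, let $p_a$ be the mass of its cell and $\ell_a$ its distance to the nearest other point. Delete $a$ and send its cell to that point. By stationarity,
$$\mathsf d_N-\mathsf d_{N+1}\le p_a\ell_a^2. \tag{14}$$
Let $a_0$ be a grid point of minimal norm. The open balls $B(a,\ell_a/2)$ are disjoint. For $a\ne a_0$ we have $\ell_a\le2|a|$, so $\langle x\rangle\le2\langle a\rangle$ on $B(a,\ell_a/2)$. Hence
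$$\sum_{a\ne a_0}\ell_a^d\langle a\rangle^{-2d}\le C\int\langle x\rangle^{-2d}dx\le C.$$
Also $\sum_a p_a\langle a\rangle^4\le E\langle X\rangle^4$ by Jensen. By (14) and Hölder,
$$N(\mathsf d_N-\mathsf d_{N+1})^{\frac d{d+2}}\le\Big(\sum_{a\neq a_0}p_a\langle a\rangle^4\Big)^{\frac d{d+2}}\Big(\sum_{a\ne a_0}\ell_a^d\langle a\rangle^{-2d}\Big)^{\frac2{d+2}}\le C. \tag{15}$$

*Insertion.* Let $\varrho$ be the distance to an optimal grid of $N$ points. Adding a point $y$ to this grid shows that
$$\mathsf d_N-\mathsf d_{N+1}\ge\tfrac34E\big[\varrho(X)^2\mathbf 1_{|X-y|\le\varrho(X)/2}\big].$$
By stationarity $\varrho(0)\le E|X|$, so $\langle y\rangle\le C\langle X\rangle$ on the event in the indicator. Integrating against $\langle y\rangle^{-2d}dy$ gives
$$E[\varrho(X)^{d+2}\langle X\rangle^{-2d}]\le C(\mathsf d_N-\mathsf d_{N+1}).$$
By Hölder's inequality and the bound on $E\langle X\rangle^p$,
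$$\|\varrho(X)\|_s^{d+2}\le C(\mathsf d_N-\mathsf d_{N+1}). \tag{16}$$
Combine (15) and (16). ∎

**Proof of Corollary 2.** The deterministic $X_0$ is quantized exactly. For $k\ge1$, $X_k$ has a density, and its moments are bounded uniformly by (2).

The extended Pierce lemma [PS, Theorem 4.1(b)] states that an $L^s$-optimal quantization satisfies $\|X-\hat X\|_s\le C_{d,s}\|X\|_{s+1}N^{-1/d}$. With Theorem 1(b), this proves the first row of the table. For the other rows, choose $s\in(4\alpha,d+2)$ and use Lemma 8. ∎

## 6. Lower bounds

We work in the setting of Theorem 3 and keep the notation $D_k=Y_k-\hat Y_k$. We first show that the scheme's error controls $\sum_k\|\tilde\rho_k\|^2$. We then bound this sum below using the convexity of Voronoi cells.

**Lemma 9.** *Suppose $(Y_k)$ is a martingale, and put $\Psi_k=\|\hat Y_k\|^2-\|Y_k\|^2$. For $m<n$,*
$$\sum_{k=m}^{n-1}\|\tilde\rho_{k+1}\|^2\le\Psi_n-\Psi_m+\sum_{k=m}^{n-1}\Big(\|\hat Y_k\|^2-\|\hat U_k\|^2+2E[D_{k+1}(Y_{k+1}-Y_k)]\Big).$$

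*Proof.* Since $\|\hat U_k\|\le\|E_k\hat Y_{k+1}\|$,
$$\begin{aligned}\|\hat Y_{k+1}\|^2-\|\hat U_k\|^2&\ge\|\hat Y_{k+1}-E_k\hat Y_{k+1}\|^2\\&=\|Y_{k+1}\|^2-\|Y_k\|^2-2E[D_{k+1}(Y_{k+1}-Y_k)]+\|D_{k+1}-E_kD_{k+1}\|^2.\end{aligned}$$
The last term is at least $\|\tilde\rho_{k+1}\|^2$, because $\hat Y_{k+1}+E_kD_{k+1}$ is $\mathcal G_{k+1}$-measurable. Sum over $k$. ∎

**Lemma 10.** *Split a cube $Q_0\subset\mathbb R^d$ into subcubes of side $\ell$, and let $0<r\le\ell/(8d)$. Assume that:*

1. *the density of $(X_k,X_{k+1})$ is at least $p_0\ell^{-d}$ on $Q\times Q$, for every subcube $Q$;*
2. *the cells of $\Gamma_{k+1}$ of diameter less than $r$ cover at most a quarter of $Q_0$;*
3. *$g:\mathbb R^d\to\mathbb R^d$ is Lipschitz, and $|g(x)-g(x')|\ge c_0|x-x'|$ on $Q_0$.*

*Then*
$$\big\|g(X_{k+1})-E[g(X_{k+1})|\mathcal G_{k+1}]\big\|^2\ge c_d\,c_0^2\,p_0\,|Q_0|\,r^2.$$

*Proof.* Call a *piece* the intersection of a closed subcube with a closed Voronoi cell. Pieces are convex and partition $Q_0$ up to null sets. For fixed $X_k$, the conditional expectation is constant as $X_{k+1}$ ranges over the interior of a piece. By assumption 1, the left side is therefore at least
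$$p_0\sum_{\mathcal K}\inf_{\beta\in\mathbb R^d}\int_{\mathcal K}|g-\beta|^2=p_0\sum_{\mathcal K}\frac1{2|\mathcal K|}\iint_{\mathcal K\times\mathcal K}|g(x)-g(x')|^2dx\,dx',$$
where $\mathcal K$ runs over the pieces of positive volume.

Let $a,a'\in\mathcal K$ realize its diameter. The sets $a+(\mathcal K-a)/4$ and $a'+(\mathcal K-a')/4$ lie in $\mathcal K$. Each has volume $4^{-d}|\mathcal K|$, and their distance is at least $\operatorname{diam}(\mathcal K)/2$. So the summand for $\mathcal K$ is at least $c_dc_0^2|\mathcal K|\operatorname{diam}(\mathcal K)^2$.

Cells are connected. Hence a piece of diameter less than $r$ is either a whole cell or lies within distance $r$ of the boundary of its subcube. Such pieces cover a fraction at most $\frac14+2dr/\ell\le\frac12$ of $Q_0$. The other pieces give the bound. ∎

For parts (a) and (b), take $Q_0=[0,1/(2\sqrt d)]^d$ and cut each side into $\lceil\sqrt n\rceil$ equal parts. For $t_k\ge\frac12$, assumption 1 holds with $p_0=c$. Cells of diameter less than $r$ have total volume at most $Nr^d$, so assumption 2 holds with $r=c\min(n^{-1/2},N^{-1/d})$.

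We will use $d$ scalar problems, indexed by $i$, such that $g=(y_k^1,\dots,y_k^d)$ satisfies assumption 3 for every $k$, with $c_0$ depending only on $d$. For such a family, Lemma 10 gives
$$\sum_{i=1}^d\ \sum_{n/2\le k<n}\|\tilde\rho^{\,i}_{k+1}\|^2\ge c\min(1,\delta). \tag{17}$$

### Proof of Theorem 3(b)

Take $f=0$ and $h^i(x)=x_i$, so that $g(x)=x$. For the $i$-th problem, $\hat Y_k=\hat U_k$ and $\Psi_0\ge0$. Moreover $E[D_{k+1}(Y_{k+1}-Y_k)]$ is the $i$-th coordinate of $\Delta E[Z_k-\hat Z_k]$. Lemma 9 with $m=0$ and (17) give
$$c\min(1,\delta)\le\|\hat X_n\|^2-\|X_n\|^2+2\sum_i\mathsf E_Z^i\le2\sum_i\mathsf E_Z^i.\qquad∎$$

### Proof of Theorem 3(a)

Put
$$\bar\varepsilon=\|X_n-\hat X_n\|_1+\Delta\sum_{k<n}\|X_k-\hat X_k\|_1.$$
Since $\mathbb P(\operatorname{dist}(W_1,\Gamma_n)\le r)\le CNr^d$,
$$\bar\varepsilon\ge\|X_n-\hat X_n\|_1\ge cN^{-1/d}. \tag{18}$$

*Problem $0$.* Take $h=\operatorname{dist}(\cdot,\Gamma_n)$ and $f_k(x,y,z)=\operatorname{dist}(x,\Gamma_k)$. Then $\hat Y_0=0$ and $Y_0=\bar\varepsilon$.

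*Problems $i=1,\dots,d$.* Take $h^i(x)=x_ie^{-|x|^2/2}$ and
$$u^i(t,x)=Eh^i(x+W_{1-t})=(2-t)^{-1-d/2}\,x_i\,e^{-|x|^2/(4-2t)},$$
$$f^i_k(x,y,z)=\min\big(1,|y-u^i(t_k,x)|\big).$$
These data are $1$-Lipschitz and bounded by $1$. By backward induction the driver vanishes along the exact solution, so $Y^i_k=u^i(t_k,X_k)$ is a martingale. On $\{|x|\le\frac12\}$, the Jacobian of $(u^1,\dots,u^d)(t,\cdot)$ is symmetric and at least $cI$. Hence (17) holds.

Fix $i$ and drop it from the notation. Let $\hat f_k=f_k(\hat X_k,\hat U_k,\hat Z_k)\ge0$ and $S=\Delta\sum_{k<n}E\hat f_k$. Taking expectations in the scheme gives
$$\hat Y_0-Y_0=E[h(\hat X_n)-h(X_n)]+S\ge S-\bar\varepsilon. \tag{19}$$
We have $|Y_k|\le1$ and $|\hat Y_k|,|\hat U_k|\le2$. In particular $|\hat U_k-u(t_k,\hat X_k)|\le3\hat f_k$, so $|D_k|\le|X_k-\hat X_k|+4\hat f_k$ for $k<n$. Consequently
$$\|D_n\|_1+\Delta\sum_{k<n}\|D_k\|_1\le\bar\varepsilon+4S,\qquad|\Psi_k|\le3\|D_k\|_1,\qquad\|\hat Y_k\|^2-\|\hat U_k\|^2\le4\Delta E\hat f_k. \tag{20}$$

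Given $X_{k+1}=x$, the law of $X_k$ is $\mathcal N(\theta x,\theta\Delta I)$, where $\theta=t_k/t_{k+1}$. The functions $\partial_tu$, $\nabla^2u$ and $x\cdot\nabla u$ are bounded. By Taylor's formula, $|E[Y_{k+1}-Y_k|X_{k+1}]|\le C\Delta$ when $t_k\ge\frac14$. Since $D_{k+1}$ is a function of $X_{k+1}$,
$$|E[D_{k+1}(Y_{k+1}-Y_k)]|\le C\Delta\|D_{k+1}\|_1\qquad(t_k\ge\tfrac14).$$
Lemma 9 and (20) now give, for every integer $m\in[n/4,n/2]$,
$$\sum_{n/2\le k<n}\|\tilde\rho_{k+1}\|^2\le3\|D_m\|_1+C(\bar\varepsilon+S).$$
There are at least $cn$ such integers. Averaging over them and using (20) bounds the left side by $C(\bar\varepsilon+S)$. With (17) and (19), we get
$$\max_{1\le i\le d}|Y_0^i-\hat Y_0^i|\ge c\min(1,\delta)-C\bar\varepsilon. \tag{21}$$
Problem $0$ has error exactly $\bar\varepsilon$. By (18) and (21), one of the $d+1$ problems has error at least $c\min(1,N^{-1/d}+\delta)$. ∎

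Problems $1,\dots,d$ come from fixed BSDEs, independent of $n$, $N$ and the grids. If $\varepsilon_1\to0$, then (21) shows that the scheme can converge on all of them only if $nN^{-2/d}\to0$.

### Proof of Theorem 3(c)

Let $R=\sqrt{3\log(1/\delta)}$, with $\delta$ small enough that $R\ge2$. We must show that $\mathsf E_Y\ge e^{-R^2/4-CR}$.

If $n<R$, take $h(x)=x$. Then (18) gives $\mathsf E_Y\ge c/N\ge c\sqrt{\delta/R}$, which suffices. Assume now $n\ge R$, and put $m=n-\lfloor n/R\rfloor$. Then $t_m\ge1-1/R$ and $n-m\ge n/(2R)$.

*Cells in the tail are long.* Consider an optimal $N$-point grid for $\mathcal N(0,1)$. By (14), (16) with $s=2$, and (18), each of its points $a$ satisfies
$$p_a\ell_a^2\ge\mathsf d_{N-1}-\mathsf d_N\ge c\,\mathsf d_{N-1}^{3/2}\ge cN^{-3}.$$
Suppose the cell of $a$ has length $l\le1$ and meets $[R+1,\infty)$. Then $\ell_a\le l$ and $p_a\le le^{-R^2/2}$, so
$$l^3\ge cN^{-3}\delta^{-3/2}=cn^{-3/2}.$$
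The grid $\Gamma_{k+1}/\sqrt{t_{k+1}}$ is optimal for $\mathcal N(0,1)$. Hence, for $k\ge m$, every cell of $\Gamma_{k+1}$ meeting $Q_0=[R+1,R+2]$ has length at least $cn^{-1/2}$.

*The terminal condition.* Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $0\le\chi'\le1$, and $\chi'=1$ on $[1,\infty)$. Take $h(x)=\chi(x-R)$ and $f=0$. On $Q_0$,
$$y_k'(x)=E\chi'(x-R+W_{1-t_k})\ge\tfrac12.$$
For $k\ge m$, Lemma 10 applies with $\ell=1/\lceil\sqrt n\rceil$, $r=cn^{-1/2}$ and $p_0=e^{-R^2/2-CR}$. Summing over $k$,
$$\sum_{k=m}^{n-1}\|\tilde\rho_{k+1}\|^2\ge e^{-R^2/2-CR}. \tag{22}$$

*The right side of Lemma 9.* Expand $h=\sum_ja_j\mathsf H_j$ in orthonormal Hermite polynomials. For jointly Gaussian standard variables $G,G'$ with correlation $\theta$, one has $E[\mathsf H_j(G')|G]=\theta^j\mathsf H_j(G)$. Therefore
$$E[Y_{k+1}-Y_k|X_{k+1}]=\sum_ja_j\,t_{k+1}^{j/2}\big(1-(t_k/t_{k+1})^j\big)\,\mathsf H_j\big(X_{k+1}/\sqrt{t_{k+1}}\big).$$
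For $k\ge m$, the $L^2$ norm of this expression is at most
$$2\Delta\Big(\sum_j j^2a_j^2\Big)^{1/2}=2\Delta\,\|h''(W_1)-W_1h'(W_1)\|.$$
Both $|h(x)|$ and $|h''(x)-xh'(x)|$ are bounded by $Cx\mathbf 1_{x>R}$, whose Gaussian $L^2$ norm is at most $CRe^{-R^2/4}$. Also $|\Psi_k|\le\mathsf E_Y^2+2\mathsf E_Y\|h(W_1)\|$. Lemma 9 and (22) give
$$e^{-R^2/2-CR}\le2\mathsf E_Y^2+CRe^{-R^2/4}\,\mathsf E_Y.$$
The claim follows after increasing $C$. ∎

## 7. Proof of Proposition 4

The mechanism is the numerical diffusion familiar from upwind schemes; see [DL]. Let $m=n/2$. For $k\ge m$ we have $X_k=G$, where $G$ is centred Gaussian with variance $v\in[\frac1{24},\frac18]$. Put $\ell=\sqrt n\,\epsilon$ and $h(x)=\ell\cos(x/\ell)$.

First use the infinite grids $\Gamma_k=\epsilon(k+2\mathbb Z)$, for which $|X_k-\hat X_k|\le\epsilon$. For $k\ge m$, given $\hat X_k=a$, the variable $\hat X_{k+1}$ equals $a\pm\epsilon$ with probabilities $p_\pm$. Comparing the density of $G$ at $a+w$ and $a-w$, for $0\le w\le\epsilon$, gives
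$$|p_+-p_-|\le\tanh(|a|\epsilon/v)\le24|a|\epsilon.$$
Hence
$$\big|\Pi_kh(\hat X_{k+1})-\cos(n^{-1/2})\,h(\hat X_k)\big|\le24\epsilon^2|\hat X_k| .$$
Each $\Pi_k$ is an $L^2$ contraction, so iteration yields
$$\|\hat Y_m-\cos(n^{-1/2})^mh(\hat X_m)\|\le C\ell^2.$$
We have $0<\cos(n^{-1/2})^m\le e^{-1/4}$. Also $Y_m=h(G)$, and $\|h(G)\|^2\ge\ell^2/2$ because $E\cos(2G/\ell)>0$. Therefore
$$\|Y_m-\hat Y_m\|\ge(1-e^{-1/4})\ell/\sqrt2-\epsilon-C\ell^2\ge\ell/10,$$
provided $n$ is large and $\ell$ is small.

Finally, restrict the grids to $[-A,A]$. The new $\hat Y_m$ is bounded by $\ell$, and it agrees with the old one on $\{|G|\le A-(n+4)\epsilon\}$. For large $A$ we thus have $\mathsf E_Y\ge\ell/20$ and $\varepsilon_s\le2\epsilon$. ∎
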